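\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\operatorname{ud}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf Discretization with positivity that retains stability and bifurcations down to the ultradiscrete limit:\\ cases of arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
Subtraction-free discretizations of differential equations with any number of positive variables and parameters are studied. An explicit scheme is given whose fixed points, stability types, and steady-state and Hopf bifurcation points agree with those of the differential equation, for all parameter values and all time intervals $0<\tau\le\infty$. The ultradiscrete limit is treated under a transversality condition, which holds for every polynomial system with independent coefficients. It is proved that some scheme carries the fixed points and their hyperbolic types to this limit if and only if the limits of the stable fixed points are integer linear functions of the parameters. This can always be arranged by taking roots of the parameters. A max-plus predator-prey model without spurious cycles and a max-plus Sel'kov model with both Hopf boundaries are derived.

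\section{Introduction}

The ninth of Wolfram's problems asks how cellular automata are related to continuous systems \cite{Wolfram}. For differential equations with positive variables, a much used route passes through a positive difference equation to its ultradiscrete limit \cite{Tokihiro}. It has been followed for epidemic models \cite{Willox2003}, the Allen-Cahn equation \cite{Murata}, the Sel'kov model \cite{OYSelkov}, and many others.

Call a function \emph{subtraction-free} if it is a quotient of nonzero polynomials with positive coefficients, and let $\cS$ be the set of such functions. We consider
\begin{equation}
\frac{dx_i}{dt}=f_i(x,c)-g_i(x,c),\qquad f_i,g_i\in\cS,\quad i=1,\dots,n,
\label{ode}
\end{equation}
with variables $x\in\mathbb{R}_{>0}^n$ and parameters $c\in\mathbb{R}_{>0}^d$, $d\ge1$. Every polynomial system has this form. Put $p_i=f_i/x_i$, $q_i=g_i/x_i$ and $v_i=p_i-q_i$. A \emph{positive discretization} with time interval $\tau$ is a map
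\begin{equation}
x_i^+=x_i\,\rho_i(x,c,\tau),\qquad \rho_i\in\cS,\qquad \rho_i=1+\tau v_i+O(\tau^2),
\label{map}
\end{equation}
in which $\rho_i$ has a finite positive limit as $\tau\to\infty$. The limit again belongs to $\cS$ and is regarded as the case $\tau=\infty$. Tropical discretization \cite{Murata} is the choice
\begin{equation}
\rho_i=s_i(\tau)\equiv\frac{1+\tau p_i}{1+\tau q_i}.
\label{trop}
\end{equation}

The ultradiscrete limit of $a(x,c)\in\cS$ is
\[
\ud(a)(X,C)=\lim_{\varepsilon\to+0}\varepsilon\log a(e^{X/\varepsilon},e^{C/\varepsilon}).
\]
The convergence is uniform, with error $O(\varepsilon)$. The limits are exactly the \emph{max-plus functions}, those built from integer linear forms in $(X,C)$ by $+$, $-$ and $\max$. The ultradiscrete equation of the map (\ref{map}) is
\begin{equation}
X^+=X+S(X,C),\qquad S_i=\ud(\rho_i|_{\tau=\infty}).
\label{ud}
\end{equation}
For eq.~(\ref{trop}), $S_i$ is $L_i\equiv\ud(f_i/g_i)$. We compare the three levels through the \emph{type} $(n_-,n_0,n_+)$ of a fixed point. It counts the eigenvalues with negative, zero and positive real part for a flow, and those inside, on and outside the unit circle for a map.

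For $n=1$, Ohmori and Yamazaki \cite{OY1} showed that eq.~(\ref{trop}) keeps the saddle-node, transcritical and pitchfork bifurcations but may add a flip bifurcation, and they followed two normal forms to the max-plus level. They later treated the cusp \cite{OYcusp} and linear stability for $n=2$, where the Hopf curves move with $\tau$ \cite{OY2}. Matsuya \cite{Matsuya} proposed schemes for $n\le2$ whose stability does not depend on $\tau$, and obtained max-plus versions of two particular models with the correct behavior. Nonstandard schemes retain the stability of hyperbolic fixed points in any dimension by tuning constants to the given system \cite{AL,Hoang}, but are not designed for the ultradiscrete limit. Related work concerns max-plus stability at $X=-\infty$ \cite{Nishida} and planar tropical limits in continuous time \cite{KS}. Recently Willox \cite{Willox2026} removed a spurious cycle from one predator-prey model by a special choice of limit, and stressed that the persistence of dynamics under ultradiscretization remains unexplained. We know of no general result for $n\ge2$ that says when the stability of fixed points can be carried through both steps. The aim of this paper is to give a necessary and sufficient condition.

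In Sec.~2 we construct schemes that retain fixed points, types and local bifurcations for all $c$ and $\tau$. Section~3 compares them with eq.~(\ref{trop}) in examples. Section~4 contains the main result on the ultradiscrete limit, Prop.~5, and Sec.~5 concludes. Each proposition is stated after its proof.

\section{General Results}

\subsection{Construction of the Scheme}

In the coordinates $u=\log x$, eq.~(\ref{ode}) reads $du/dt=v$. Let $J=\partial v/\partial u$ and $r=\sum_i(p_i+q_i)$. For a constant $0<\delta\le1$ and an odd integer $m\ge5$, put
\[
h=\frac{\delta\tau}{\delta+\tau r},\qquad
y=h\Big(I-\frac h2J\Big)^{-1}v,\qquad
\phi(s)=\frac{(s+1)^m+(s-1)^m}{(s+1)^m-(s-1)^m}.
\]
The basic scheme is
\begin{equation}
\rho_i=(1+y_i)\,\phi(s_i(\tau)).
\label{basic}
\end{equation}
Its ingredients are classical: $y$ is a linearly implicit midpoint step \cite{Rosenbrock}, $h$ is a denominator function in the sense of Mickens \cite{Mickens}, and $\phi$ is a rational iteration for the sign function \cite{KL}. The two factors have separate roles. The first determines the low-order Taylor expansion at fixed points, and the second determines the ultradiscrete limit.

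We first show that the minus signs can be removed. For a rational function $a$ and a constant $\kappa>0$, write $a\prec\kappa$ if both $\kappa\pm a$ belong to $\cS$. This implies $|a|<\kappa$. If $a\prec\kappa$ and $b\prec\kappa'$, then $a\pm b\prec\kappa+\kappa'$ and $ab\prec\kappa\kappa'$, the latter because
\[
2(\kappa\kappa'\pm ab)=(\kappa+a)(\kappa'\pm b)+(\kappa-a)(\kappa'\mp b).
\]
If $a\prec1/2$, then $1+a\in\cS$ and $1/(1+a)\prec2$.

The definition of $h$ gives $hp_i\prec\delta$ and $hq_i\prec\delta$, also for $\tau=\infty$. A polynomial $a$ with positive coefficients and degree less than $k$ satisfies $\partial\log a/\partial u_j\prec k$. Hence
\[
hJ_{ij}=hp_i\frac{\partial\log p_i}{\partial u_j}-hq_i\frac{\partial\log q_i}{\partial u_j}\prec K\delta,
\]
where $K$ denotes constants depending only on $n$ and the degrees in eq.~(\ref{ode}). Write $(I-hJ/2)^{-1}=I+E$. By Cramer's rule, $E_{ij}=a/(1+b)$, where $a$ and $b$ are polynomials without constant term in the entries of $hJ$. So $E_{ij}\prec K\delta$ and $y_i\prec K\delta$ for small $\delta$. From now on $\delta$ is so small that
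\begin{equation}
y_i\prec\tfrac12,\qquad \|E\|_\infty\le\tfrac12,\qquad \|hJ\|_\infty\le1
\label{small}
\end{equation}
for all $x$, $c$ and $\tau$, where $\|\cdot\|_\infty$ is the row-sum norm. In particular $1+y_i\in\cS$.

After expansion, the numerator of $\phi$ contains $s,s^3,\dots,s^m$ and the denominator contains $1,s^2,\dots,s^{m-1}$, all with positive coefficients. Thus $\phi\in\cS$, and
\begin{equation}
\ud(\phi(s))=\ud(s),\qquad
\frac{\phi(s)-1}{\phi(s)+1}=\Big(\frac{s-1}{s+1}\Big)^m .
\label{phi}
\end{equation}
Since $y=\tau v+O(\tau^2)$ and $\phi(s_i)=1+O(\tau^m)$, eq.~(\ref{basic}) is a positive discretization.

Section 4 requires more freedom. For $\beta(x,c)\in\cS$ let
\[
\omega(s,\beta)=\phi\Big(\frac{1+s+\beta s}{1+s+\beta}\Big).
\]
The argument of $\phi$ is a weighted mean of $1$ and $s$. By eq.~(\ref{phi}), $\omega(s,\beta)$ lies strictly between $1$ and $s$ when $s\ne1$, and $\log\omega$ is a smooth multiple of $(\log s)^m$. We allow two \emph{corrections}, each of which changes one component of $\rho$:
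\begin{description}
\item[(I)] $\rho_i\to\rho_i\,\omega(\rho_j,\beta)^k$, where $k\in\mathbb Z$, and $k\ge0$ if $j=i$;
\item[(II)] $\rho_i\to\rho_i\,\omega(\rho_i,\beta')/\omega(\rho_i,\beta)$, where also $\beta'(x,c)\in\cS$.
\end{description}
A \emph{corrected scheme} is obtained from eq.~(\ref{basic}) by a finite, possibly empty, list of corrections, chosen independently of $\delta$ and $m$. Each new factor is $1+O(\tau^m)$, so a corrected scheme is a positive discretization.

\subsection{Fixed Point}

If $v=0$, all components of eq.~(\ref{basic}) equal $1$. If $v\ne0$, choose $i$ with the largest $|v_i|$. By eq.~(\ref{small}), $y_i=h(v_i+(Ev)_i)$ has the sign of $v_i$. So does $\phi(s_i)-1$, and hence $\rho_i\ne1$.

Corrections do not change the set on which $\rho=(1,\dots,1)$. Indeed, correction (I) with $j\ne i$ keeps $\rho_j$, and keeps $\rho_i$ wherever $\rho_j=1$. The other corrections keep the sign of $\rho_i-1$, because $\omega(\rho_i,\beta)$, $\omega(\rho_i,\beta')$ and $\rho_i/\omega(\rho_i,\beta)$ lie on the same side of $1$ as $\rho_i$.

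\begin{description}
\item[Prop. 1 (Coincidence of Fixed Points)]\ \\
For all $c$ and $0<\tau\le\infty$, a corrected scheme has exactly the same positive fixed points as eq.~(\ref{ode}).
\end{description}

\subsection{Linear Stability}

Write the scheme as $u^+=u+w$ with $w_i=\log\rho_i$. By eq.~(\ref{phi}) and induction over the corrections,
\begin{equation}
w_i=\log(1+y_i)+\sum_{|\alpha|=m}a_{i\alpha}\,v^\alpha
\label{jet}
\end{equation}
with smooth functions $a_{i\alpha}$. At a fixed point $v=0$, so the Jacobian matrix of the scheme is $(I-hJ/2)^{-1}(I+hJ/2)$. Each eigenvalue $\lambda$ of $J$ gives the multiplier
\begin{equation}
\mu=\frac{1+h\lambda/2}{1-h\lambda/2}\ne-1,\qquad
|\mu|^2-1=\frac{2h\operatorname{Re}\lambda}{|1-h\lambda/2|^2}.
\label{mu}
\end{equation}

\begin{description}
\item[Prop. 2 (Coincidence of Types)]\ \\
For all $c$ and $0<\tau\le\infty$, every positive fixed point, hyperbolic or not, has the same type in a corrected scheme as in eq.~(\ref{ode}). No such point undergoes a flip bifurcation.
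\end{description}

\subsection{Preservation of Original Bifurcations}

Equation (\ref{jet}) gives $w=Hv$, where the smooth matrix $H(u,c)$ equals $h(I-hJ/2)^{-1}$ at fixed points and is therefore invertible near them. The problems $v=0$ and $w=0$ are thus contact equivalent, without any change of variables or parameters. This is the equivalence by which steady-state bifurcations are classified \cite{GS}.

Next, consider a Hopf point. There a simple pair $\pm i\Omega$, $\Omega>0$, crosses the imaginary axis transversally, and no other eigenvalue lies on the axis. By eq.~(\ref{mu}), a simple pair $\mu,\bar\mu$ crosses the unit circle transversally at the same parameter value. Since $h\Omega\le1$, we have $\arg\mu=2\arctan(h\Omega/2)\in(0,\pi/2)$, which excludes the strong resonances.

To compare the directions of bifurcation, put
\[
\sigma=\frac{\tau}{\delta+\tau},\qquad \theta=\delta\sigma,\qquad \gamma_\sigma=\frac1{1-\sigma+\sigma r},
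\]
so that $h=\theta\gamma_\sigma$. The vector fields $\gamma_\sigma v$, $0\le\sigma\le1$, form a compact family of time rescalings of $v$. Let $\mathcal A,\mathcal B,\mathcal C$ be the first three derivatives of $w/\theta$ at the Hopf point. By eq.~(\ref{jet}) they differ from those of $\gamma_\sigma v$ by $O(\delta)$, uniformly in $\tau$. Let $\zeta,\zeta^*$ be the critical eigenvector of $J$ and its adjoint, with $\langle\zeta^*,\zeta\rangle=1$. The cubic Neimark-Sacker coefficient \cite[Sec.~5.4]{Kuznetsov}, divided by $\theta$, is
\[
\frac12\operatorname{Re}\,\bar\mu\Big\langle\zeta^*,\
\mathcal C(\zeta,\zeta,\bar\zeta)
-2\mathcal B\big(\zeta,\mathcal A^{-1}\mathcal B(\zeta,\bar\zeta)\big)
+\mathcal B\Big(\bar\zeta,\big(\tfrac{\mu^2-1}{\theta}I-\mathcal A\big)^{-1}\mathcal B(\zeta,\zeta)\Big)\Big\rangle .
\]
Here $\mu=1+O(\delta)$ and $(\mu^2-1)/\theta=2i\gamma_\sigma\Omega+O(\delta)$. Comparison with the formula for flows in the same reference shows that the expression equals $\gamma_\sigma\Omega\,l_1(\gamma_\sigma v)+O(\delta)$, where $l_1$ is the first Lyapunov coefficient. Time rescaling keeps the sign of $l_1$. So if $l_1(v)\neq0$, the leading term is bounded away from zero for $0\le\sigma\le1$, and the two coefficients have the same sign for small $\delta$.

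Finally, consider a compact neighborhood of a hyperbolic limit cycle, with all estimates in the $C^1$ norm. We have
\[
\log\phi(s_i)=2\operatorname{artanh}(z_i^m),\qquad z_i=\frac{\tau v_i}{2+\tau(p_i+q_i)}.
\]
Uniformly in $\tau$, $|z_i|\le z_*<1$ and $z_i=O(\min(1,\tau))=O(\theta/\delta)$. Choosing $m$ with $mz_*^{m-1}\le\delta^2$ makes $\log\phi(s_i)=O(\theta\delta)$. Then $w=O(\theta)$, and each correction adds $O(\theta^2)$. Hence $w=\theta(\gamma_\sigma v+O(\delta))$. By Gronwall's inequality, the $\lceil1/\theta\rceil$-th iterate is $O(\delta)$-close to the time-one map of $\gamma_\sigma v$.

The rest is the usual argument for one-step methods (cf.~\cite{Beyn}). A compact normally hyperbolic manifold persists under $C^1$-small perturbations, as the largest invariant set in a fixed neighborhood \cite[Theorem 4.1]{HPS}. So the iterate has an invariant circle near the cycle. The scheme commutes with its iterate and is close to the identity, and therefore preserves this circle.

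\begin{description}
\item[Prop. 3 (Coincidence of Bifurcations)]\ \\
A corrected scheme has the following properties for all $0<\tau\le\infty$.\\
{\bf (a)} Every steady-state bifurcation of eq.~(\ref{ode}), of any codimension, occurs in the scheme at the same point and in contact equivalent form.\\
{\bf (b)} Every Hopf point is a Neimark-Sacker point with transversal crossing and without strong resonance.\\
{\bf (c)} Let finitely many Hopf points with $l_1\ne0$ and finitely many hyperbolic limit cycles be given. Then $\delta$ and $m$ can be chosen, independently of $\tau$, so that each bifurcation keeps its supercritical or subcritical character and each cycle has an invariant circle nearby.
\end{description}

\section{Examples}

\subsection{Predator-prey models}

The model studied by Willox \cite{Willox2026} is
\begin{equation}
\frac{dx_1}{dt}=x_1(1-x_1-x_2),\qquad \frac{dx_2}{dt}=x_2(c_1x_1-c_2).
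\label{pp}
\end{equation}
Its positive fixed point exists for $c_1>c_2$ and is stable. Under eq.~(\ref{trop}) it is repelling for $c_1>2c_2+1/\tau$, so no value of $\tau$ serves for all parameters. By Prop.~2, it is stable under eq.~(\ref{basic}) for all $c_1>c_2$ and all $\tau$.

In general such a defect cannot be removed by choosing other $f$ and $g$ in eq.~(\ref{trop}). Take $v_1=1+2x_1-x_1^2-x_2$ and $v_2=x_1-c$. At the positive fixed point,
\[
J=\begin{pmatrix}2c(1-c)&-(1+2c-c^2)\\ c&0\end{pmatrix},
\]
so $c=1$ is a Hopf point. For any smooth positive $f$ and $g$, the Jacobian matrix of eq.~(\ref{trop}) is $I+\diag(Z_1,Z_2)J$ with $Z_i=\tau/(1+\tau p_i)>0$. Its determinant at $c=1$ is $1+2Z_1Z_2>1$. Thus for every $\tau$, the stable fixed points with $c$ slightly above $1$ become unstable.

\subsection{Sel'kov model}

The system
\begin{equation}
\frac{dx_1}{dt}=(c_1+x_1^2)x_2-x_1,\qquad \frac{dx_2}{dt}=c_2-(c_1+x_1^2)x_2
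\label{selkov}
\end{equation}
has one fixed point, at which
\begin{equation}
\det J=c_1+c_2^2,\qquad \operatorname{tr}J=\frac{c_2^2-c_1}{c_2^2+c_1}-(c_2^2+c_1).
\label{trace}
\end{equation}
The Hopf curve has the two arcs $2c_2^2=1-2c_1\pm\sqrt{1-8c_1}$. Under eq.~(\ref{trop}) the curve moves with $\tau$, and only $c_2^2=c_1$ remains at $\tau=\infty$ \cite{OY2}. Under eq.~(\ref{basic}), both arcs stay in place for all $\tau$.

\section{Correspondence with ultradiscrete dynamical systems}

\subsection{Branches of fixed points}

Write $f_i/g_i=a_i/b_i$, where $a_i,b_i$ are polynomials with positive coefficients. Then $L_i=\ud(a_i)-\ud(b_i)$. A \emph{selection} is a choice of one monomial in each of these $2n$ polynomials. Where the selected monomials attain the maxima, $L=AX+A'C$ with integer matrices $A$ and $A'$. If $A$ is invertible, this is
\[
L=A(X-MC),\qquad M=-A^{-1}A'.
\]
A zero of $L(\cdot,C)$ is \emph{regular} if each maximum is attained by a single monomial and $A$ is invertible. The phrase ``for generic $C$'' means ``outside finitely many rational hyperplanes through the origin''. We assume the transversality condition
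\begin{description}
\item[(T)] For generic $C$, all zeros of $L(\cdot,C)$ are regular.
\end{description}
Some assumption is needed: the two fixed points of $dx/dt=3x-(x^2+2)$ have the same limit $X=0$.

Condition (T) holds whenever $f_i,g_i$ are polynomials with \emph{independent coefficients}, that is, each monomial has its own parameter $c_j$ as coefficient. In this case $A'$ maps $\mathbb Z^d$ onto $\mathbb Z^n$. At a zero of $L$, take any selection of maximal monomials. If $A$ is singular, a nonzero rational row vector $z$ with $zA=0$ gives the nontrivial relation $zA'C=0$. If $A$ is invertible and another monomial is also maximal, substitution of $X=MC$ gives a relation in which the parameter of that monomial has coefficient $1$. There are finitely many such relations, which proves (T).

We now relate the zeros of $L$ to eq.~(\ref{ode}). The counting step is a form of Viro's patchworking \cite{Sturmfels}. Fix $C$ such that all zeros are regular. They belong to distinct selections, so their number is finite. Surround them by small disjoint closed cubes on which the selected monomials are strictly maximal. The image under $L$ of the complement of the open cubes is a finite union of closed polyhedra that misses $0$. Hence $|L|$ is bounded away from zero there.

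The functions $L_i^\varepsilon=\varepsilon\log(a_i/b_i)$, evaluated at $(e^{X/\varepsilon},e^{C/\varepsilon})$, converge uniformly to $L_i$. So for small $\varepsilon$, all fixed points of eq.~(\ref{ode}) lie in the cubes. On each cube, $L^\varepsilon\to A(X-MC)$ in $C^1$, and $X-A^{-1}L^\varepsilon$ is a contraction of the cube into itself. The cube thus contains exactly one fixed point, which tends to $MC$. Since $v_i=q_i(e^{L_i^\varepsilon/\varepsilon}-1)$, its Jacobian matrix is
\begin{equation}
J=\diag(q_1,\dots,q_n)\,(A+o(1)).
\label{J}
\end{equation}

It remains to see how the type depends on $C$. For a given selection and a given type, consider the set of $c$ for which eq.~(\ref{ode}) has a fixed point of that type at which the selected monomials, with numerical coefficients omitted, are strictly the largest. By the Tarski-Seidenberg theorem \cite{BCR}, each of these finitely many sets is described by the signs of finitely many nonzero polynomials in $c$. To the hyperplanes in (T), add the hyperplanes $C_j=0$ and all those on which two monomials of one such polynomial have equal ultradiscrete limits. Call the components of the complement \emph{chambers}. For small $\varepsilon$, the sign of each polynomial at $e^{C/\varepsilon}$ is that of its dominant term, and so depends only on the chamber of $C$.

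\begin{description}
\item[Prop. 4 (Limits of Fixed Points)]\ \\
Assume (T), and let $C$ lie in a chamber $\Gamma$. For all small $\varepsilon$, the fixed points $\bar x$ of eq.~(\ref{ode}) at $c=e^{C/\varepsilon}$ correspond one-to-one to the zeros $MC$ of $L$, with $\varepsilon\log\bar x\to MC$. The selections that occur and the types of their fixed points depend only on $\Gamma$.
\end{description}

Each of the finitely many families $X=MC$, $C\in\Gamma$, is called a \emph{branch}. It is \emph{hyperbolic} if $n_0=0$ and \emph{stable} if $n_-=n$. We call eq.~(\ref{ud}) \emph{faithful} if its fixed points are the zeros of $L$ for all $C$, and if near each point of a hyperbolic branch it is affine and has the type of that branch. A faithful equation reproduces, between any two chambers, every change in the number of fixed points and in their hyperbolic types.

The standard equation $X^+=X+L$ need not be faithful. Its matrix $I+A$ ignores the rates $q_i$ in eq.~(\ref{J}). Moreover it is stable only if $I+A$ is nilpotent, since the product of the nonzero eigenvalues of an integer matrix is an integer. Errors occur in both directions. For $v_1=c(x_1-x_2^2)$ and $v_2=x_1^2-x_2^3$ we have $(I+A)^2=0$, although the fixed point $(1,1)$ is a source for $c>3$.

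\subsection{Integrality condition}

{\it Necessity.} Take any positive discretization and $C\in\mathbb Z^d$. As is well known, eq.~(\ref{ud}) maps each lattice $k^{-1}\mathbb Z^n$ into itself. Suppose that all orbits from a nonempty open set converge to $\bar X$. This set meets $k^{-1}\mathbb Z^n$ for all large $k$, and the lattices are closed. Hence $k\bar X$ and $(k+1)\bar X$ are integer vectors, and so is $\bar X$.

If this applies to $\bar X=MC$ for generic $C\in\Gamma$, then $MC\in\mathbb Z^n$ for all integer points of an open cone. Such a cone contains an integer point together with its translates by the $d$ unit vectors. Therefore $M$ is an integer matrix.

\medskip
\noindent{\it Sufficiency.} Suppose that $M$ is an integer matrix for every stable branch. Start from eq.~(\ref{basic}), for which $S=L$ by eq.~(\ref{phi}) and $1/2<1+y_i<3/2$. If $\ud(s)=Y$ and $\ud(\beta)=B$, then
\[
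\ud(\omega(s,\beta))=\max(0,Y,B+Y)-\max(0,Y,B)\equiv[Y]_B .
\]
This is $0$ for $B\le0$, and it is the point of $[-B,B]$ nearest to $Y$ for $B>0$. The corrections therefore act as
\[
\text{(I)}\ \ S_i\to S_i+k[S_j]_B,\qquad
\text{(II)}\ \ S_i\to (S_i-[S_i]_B)+[S_i]_{B'},
\]
where $B$ and $B'$ are arbitrary max-plus functions.

Fix a hyperbolic branch, and put $\xi=X-MC$ and $\nu=|\det A|$. Let $U$ be the set of $(X,C)$ such that $C\in\Gamma$ and the monomials selected by the branch are strictly maximal. Then $U=\{B_0>0\}$, where $B_0$ is a minimum of integer linear forms. The sets $U$ of different branches are disjoint. We shall change $S$ only inside $U$, so the branches can be treated one after another.

{\it Step 1: row operations.} Suppose that $S$ has the same zeros as $L$ and that $S=G\xi$ on $\{B>0\}\subset U$. Here $G$ is a matrix such that the $(G\xi)_i$ are integer linear forms in $(X,C)$, and $B$ is a max-plus function that is positive on the branch. Initially this holds with $G=A$ and $B=B_0$.

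Correction (I) with this $B$ keeps the zeros of $S$, for the same reason as in Sec.~2.2. On the set $\{B-|(G\xi)_j|>0\}$, which contains the branch, it adds $k$ times row $j$ of $G$ to row $i$. So the supposition holds again with the new $G$ and with $B-|(G\xi)_j|$ in place of $B$.

If $(G\xi)_i/\nu$ is an integer form, we may also apply correction (II) with $B'=\min(B,|(G\xi)_i|/\nu)$. Nothing changes where $B\le0$ or $S_i=0$. Elsewhere $B'>0$, so the sign of $S_i$ is kept. On $\{B-|(G\xi)_i|>0\}$, row $i$ of $G$ is divided by $\nu$. Again the supposition is restored.

{\it Step 2: the target matrix.} We need an integer matrix $N$ with $n_+$ real eigenvalues larger than $1$ and $n_-$ eigenvalues inside the unit circle, such that $(N-I)M$ is an integer matrix. If $n_+=0$, take $N=0$; only here is the hypothesis used. If $n_+>0$, it suffices to have $N\equiv I \pmod \nu$, since $\nu M$ is an integer matrix. For $n_-=0$, take $N=(1+\nu)I$.

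In the remaining case put $l=n_-+1\ge2$. By Rouch\'e's theorem, $z^l-3z^{l-1}+1$ has $l-1$ roots inside the unit circle, and a change of sign places the last root in $(1,3)$. Its companion matrix has determinant $\pm1$, so some positive power $N_1$ of it is congruent to $I$ modulo $\nu$. Take $N=N_1\oplus(1+\nu)I_{n_+-1}$.

{\it Step 3: reaching the target.} The sign of $\det(N-I)$ is $(-1)^{n_-}$. This is also the sign of $\det J$, and hence of $\det A$ by eq.~(\ref{J}). Thus
\[
W=\nu(N-I)A^{-1}
\]
is an integer matrix with positive determinant. By the Smith normal form, $W=V_1\Lambda V_2$ with $V_1,V_2\in SL_n(\mathbb Z)$ and a positive integer diagonal matrix $\Lambda$. The group $SL_n(\mathbb Z)$ is generated by the row operations of (I) with $j\ne i$, and $\Lambda$ is a product of those with $j=i$. So finitely many corrections (I) turn $G=A$ into $WA=\nu(N-I)$.

By Step 2 the components of $(N-I)\xi$ are integer forms, and $n$ corrections (II) give $G=N-I$. Near the branch, eq.~(\ref{ud}) is now
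\[
X^+-MC=N(X-MC),
\]
which has the required type. This proves (i)$\Rightarrow$(iii) below. The implication (iii)$\Rightarrow$(ii) is immediate, and (ii)$\Rightarrow$(i) is the necessity part.

\begin{description}
\item[Prop. 5 (Integrality Condition)]\ \\
Assume (T). For any $n$ and $d$, the following are equivalent.\\
{\bf (i)} $M$ is an integer matrix for every stable branch.\\
{\bf (ii)} There is a positive discretization such that, for generic $C$, each point on a stable branch attracts a nonempty open set under eq.~(\ref{ud}).\\
{\bf (iii)} There is a corrected scheme whose ultradiscrete equation is faithful.
\end{description}

The scheme in (iii) also satisfies Props.~1--3, so one formula links all three levels. Saddles and sources impose no condition.

For independent coefficients, $A'$ is onto $\mathbb Z^n$, so $M$ is an integer matrix exactly when $A^{-1}$ is. In general, the substitution $c_j=\tilde c_j^{\,k}$ keeps (T) and the types, and multiplies every $M$ by $k$.

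\begin{description}
\item[Prop. 5' (Existence of Faithful Equations)]\ \\
{\bf (a)} A polynomial system with independent coefficients has a faithful ultradiscrete equation if and only if $\det A=\pm1$ on every stable branch.\\
{\bf (b)} Every system satisfying (T) has one when the $c_j^{1/k}$ are used as parameters, where $k$ is a common denominator of the matrices $M$ of the stable branches.
\end{description}

For example, $dx/dt=c-x^2$ has the stable branch $X=C/2$. No positive discretization rational in $c$ makes it attracting when $C$ is an odd integer. In contrast, the pitchfork equation $dx/dt=(3cx^2+1)-(x^3+3cx)$ of Ref.~\cite{OY1} has the branches $X=0,\pm C$ for $C>0$ and $X=0$ for $C<0$. Its flip bifurcation can therefore be removed at both discrete levels by a single formula.

\subsection{A closed formula}

The construction above uses the list of branches and their types. If roots of the variables are admitted, there is a formula that needs no such list, at the price of a nondegeneracy assumption. Let $e_k$ be the elementary symmetric polynomials in $p_1+q_1,\dots,p_n+q_n$, with $e_{n+1}=0$, and let $1/\eta$ be a large integer. Put
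\begin{equation}
\rho_i=(1+y_i)\prod_{k=1}^n\phi(s_i(\tau_k))^{\eta^k},\qquad
\tau_k=\frac{\tau e_k}{e_k+\tau e_{k+1}}.
\label{multi}
\end{equation}
The logarithm of each factor of the product has the sign of $v_i$ and is a smooth multiple of $v_i^m$. Hence the proofs of Props.~1, 2, 3(a) and 3(b) apply unchanged.

Let $P_i=\ud(p_i)$, $Q_i=\ud(q_i)$ and $R_i=\max(P_i,Q_i)$. Let $R_{(k)}$ be the $k$-th largest of the $R_i$, with $R_{(n+1)}=-\infty$. Since $\ud(e_k)=R_{(1)}+\dots+R_{(k)}$, the ultradiscrete limit at $\tau=\infty$ is
\begin{equation}
X_i^+=X_i+\sum_{k=1}^n\eta^k\big\{\max(P_i,R_{(k+1)})-\max(Q_i,R_{(k+1)})\big\}.
\label{multiud}
\end{equation}
Each bracket is zero or has the sign of $L_i$, and the last equals $L_i$. So the fixed points are the zeros of $L$.

Take a regular zero at which the $R_i$ are distinct, and order the variables so that $R_1>\dots>R_n$. Nearby, the bracket is $L_i$ for $k\ge i$ and $0$ for $k<i$. The matrix of eq.~(\ref{multiud}) is therefore $I+\diag(D_i)A$ with $D_i=\eta^i+\dots+\eta^n$.

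We use the scaling argument of Fisher and Fuller \cite{FF}. Suppose that the leading principal minors $\Delta_k$ of $A$ are nonzero, and put $\Delta_0=1$. Let $d_i>0$ and $d_{i+1}/d_i\to0$. The sum of the principal minors of order $k$ of $\diag(d_i)(A+o(1))$ is $d_1\cdots d_k(\Delta_k+o(1))$. Substitute $\lambda=d_kz$ in the characteristic polynomial and divide by $d_1\cdots d_{k-1}d_k^{\,n-k+1}$. The result tends to $\pm z^{n-k}(\Delta_{k-1}z-\Delta_k)$. So the $n$ eigenvalues are $d_k(\Delta_k/\Delta_{k-1}+o(1))$.

This applies to eq.~(\ref{J}) with $d_i=q_i$ as $\varepsilon\to0$, and to eq.~(\ref{multiud}) with $d_i=D_i$ as $\eta\to0$. Only finitely many matrices $A$ and orderings occur, so one $\eta$ serves for all of them.

\begin{description}
\item[Prop. 6 (Types in the Closed Formula)]\ \\
Let $\eta$ be small, depending only on the exponents in eq.~(\ref{ode}). At every regular zero of $L$ with distinct $R_i$ and nonzero $\Delta_k$, eq.~(\ref{multiud}) and eq.~(\ref{ode}) with small $\varepsilon$ have hyperbolic fixed points of the same type. Here $n_+$ is the number of $k$ with $\Delta_k\Delta_{k-1}>0$.
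\end{description}

\subsection{Predator-prey and Sel'kov models}

For eq.~(\ref{pp}), put $C_0=C_1-C_2$. Then $L_1=-\max(X_1,X_2)$ and $L_2=X_1+C_0$. For $C_0>0$ there is the stable branch $(-C_0,0)$, at which the standard equation has the unstable multipliers $1\pm i$. One correction suffices: $\rho_2\to\rho_2\,\omega(\rho_1,\beta)^2$ with $\beta=x_1+x_2+(x_1+x_2)^{-1}$. Since $B=|L_1|$, it gives $S=(L_1,L_2+2L_1)$, that is,
\begin{equation}
X_1^+=\min(0,X_1-X_2),\qquad X_2^+=C_0-|X_1-X_2|.
\label{ppud}
\end{equation}
The difference $Y=X_1-X_2$ obeys $Y^+=\max(Y,0)-C_0$. For $C_0>0$, every orbit therefore reaches $(-C_0,0)$ in finitely many steps. For $C_0<0$, we have $X_1=0$ from the second step on and $X_2\to-\infty$, which represents extinction of the predator. Like the equation in Ref.~\cite{Willox2026}, eq.~(\ref{ppud}) has no spurious cycles. In addition, its finite fixed point is isolated for $C_0>0$, and the underlying difference equation has the correct stability for all parameters.

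For eq.~(\ref{selkov}),
\[
L_1=X_2+\max(C_1,2X_1)-X_1,\qquad L_2=C_2-X_2-\max(C_1,2X_1).
\]
By eq.~(\ref{trace}), the fixed point is a source for $C_1<2C_2<0$ and is stable for all other generic $C$. The standard equation has the multipliers $0,0$ for $C_1>2C_2$ and $1\pm i$ for all $C_1<2C_2$ \cite{OYSelkov}. It thus misses the Hopf boundary $C_2=0$. Two corrections (I) with $B=\min(C_2,2C_2-C_1)$ give
\begin{equation}
S_1=L_1+[L_2]_B,\qquad S_2=L_2-2[S_1]_B .
\end{equation}
For $B\le0$ this is the standard equation. For $B>0$ we have $S=(C_2-X_1,-C_2-X_2)$ near the fixed point $(C_2,-C_2)$, which is therefore stable. Both Hopf boundaries are retained.

\section{Conclusion}

Every system (\ref{ode}) has an explicit positive discretization with the correct fixed points, types, and steady-state and Hopf bifurcation points, for all parameters and all time intervals. Under (T), the only obstruction to carrying the fixed points and their hyperbolic types to a max-plus equation is arithmetic: the stable branches must have integer slopes. Taking roots of the parameters always removes it.

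The general max-plus results concern positive fixed points and their types. They do not assert that multipliers converge, that limit cycles survive the limit, or that no other periodic orbits arise. Families violating (T), and the types of branches that are nonhyperbolic on a whole chamber, such as the Lotka-Volterra center, remain to be treated at the max-plus level.

\begin{thebibliography}{99}
\bibitem{Wolfram} S. Wolfram, Phys. Scr. {\bf T9}, 170 (1985).
\bibitem{Tokihiro} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, Phys. Rev. Lett. {\bf 76}, 3247 (1996).
\bibitem{Willox2003} R. Willox, B. Grammaticos, A. S. Carstea and A. Ramani, Physica A {\bf 328}, 13 (2003).
\bibitem{Murata} M. Murata, J. Difference Equ. Appl. {\bf 19}, 1008 (2013).
\bibitem{OYSelkov} S. Ohmori and Y. Yamazaki, arXiv:2107.02435 (2021).
\bibitem{OY1} S. Ohmori and Y. Yamazaki, arXiv:2212.03455 (2022).
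\bibitem{OYcusp} S. Ohmori and Y. Yamazaki, arXiv:2506.23451 (2025).
\bibitem{OY2} S. Ohmori and Y. Yamazaki, arXiv:2304.01573 (2023).
\bibitem{Matsuya} K. Matsuya, articles in the Bulletin of the Musashino Center of Mathematical Engineering (in Japanese) on stability-preserving discretization (2023), the supercritical pitchfork bifurcation (2024), and a negative feedback model (2025).
\bibitem{AL} R. Anguelov and J. M.-S. Lubuma, Numer. Methods Partial Differential Equations {\bf 17}, 518 (2001).
\bibitem{Hoang} M. T. Hoang, arXiv:2311.15641 (2023).
\bibitem{Nishida} Y. Nishida, S. Watanabe and Y. Watanabe, arXiv:2602.15443 (2026).
\bibitem{KS} K. U. Kristiansen and A. H. Sarantaris, arXiv:2305.18002 (2023).
\bibitem{Willox2026} R. Willox, arXiv:2607.15627 (2026).
\bibitem{Rosenbrock} H. H. Rosenbrock, Comput. J. {\bf 5}, 329 (1963).
\bibitem{Mickens} R. E. Mickens, {\it Nonstandard Finite Difference Models of Differential Equations} (World Scientific, 1994).
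\bibitem{KL} C. Kenney and A. J. Laub, SIAM J. Matrix Anal. Appl. {\bf 12}, 273 (1991).
\bibitem{GS} M. Golubitsky and D. G. Schaeffer, {\it Singularities and Groups in Bifurcation Theory}, Vol.~I (Springer, 1985).
\bibitem{Kuznetsov} Yu. A. Kuznetsov, {\it Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, 2004).
\bibitem{Beyn} W.-J. Beyn, Numer. Math. {\bf 51}, 103 (1987).
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, {\it Invariant Manifolds}, Lecture Notes in Math. 583 (Springer, 1977).
\bibitem{Sturmfels} B. Sturmfels, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 21}, 377 (1994).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry} (Springer, 1998).
\bibitem{FF} M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. {\bf 54}, 417 (1958).
\end{thebibliography}

\end{document}
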